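\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\rep}[1]{^{\times #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title{Weak near unanimity terms of all arities in general
congruence meet-semidistributive varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ol\v s\'ak characterized congruence meet-semidistributive varieties by
$(3+m)$-terms and asked whether these varieties have a weak near
unanimity term. We show that the ternary and the $m$-ary term in his
condition can both be chosen to be weak near unanimity terms. Moreover,
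every congruence meet-semidistributive variety, locally finite or not,
has a weak near unanimity term of every arity $n\geq3$. This range of
arities is the best possible.
\end{abstract}

\section{Introduction}

Several classes of locally finite varieties that come from tame
congruence theory~\cite{HM} can be recognized by the presence of
symmetric terms. The basic example is a \emph{weak near unanimity} (WNU)
term, an idempotent term $w$ of arity at least two with
\[
w(y,x,\ldots,x)=w(x,y,x,\ldots,x)=\cdots=w(x,\ldots,x,y).
\]
We call the common value the \emph{binary minor} of $w$. Mar\'oti and
McKenzie~\cite{MM} proved that a locally finite variety has a WNU term
exactly when it omits type (1). Omitting types (1) and (2) corresponds to
having many WNU terms.

\begin{theorem}[\cite{KKVW}, building on \cite{BW}]\label{finite}
A locally finite variety omits types (1) and (2) if and only if it has a
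ternary and a $4$-ary WNU term with the same binary minor. Such a variety
has WNU terms of all arities $n\geq3$.
\end{theorem}

Finiteness matters in these results. There are infinite idempotent
algebras that satisfy nontrivial identities and have no WNU term at
all~\cite{Weakest}. What remains true in general is the following.

\begin{theorem}[Ol\v s\'ak \cite{Weakest}]\label{olsak-term}
If an idempotent algebra satisfies a system of identities that cannot be
satisfied by projections, then it has a term $t$ with
\[
t(y,x,x,x,y,y)=t(x,y,x,y,x,y)=t(x,x,y,y,y,x).
\]
\end{theorem}

\subsection{Congruence meet-semidistributivity}

A variety is \emph{congruence meet-semidistributive}, or $SD(\wedge)$, if
$\alpha\wedge\gamma=\beta\wedge\gamma$ implies
$\alpha\wedge\gamma=(\alpha\vee\beta)\wedge\gamma$ for congruences of its
members. For locally finite varieties this is the property in
Theorem~\ref{finite}.

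For general varieties, Ol\v s\'ak~\cite{SD} introduced
\emph{$(n+m)$-terms}. These are idempotent terms $f,g_1,g_2$ of arities
$n+m$, $n$, $m$ such that
\begin{align*}
f(x,\ldots,\underset{i}{y},\ldots,x)&=g_1(x,\ldots,\underset{i}{y},\ldots,x)
&&(1\leq i\leq n),\\
f(x,\ldots,\underset{n+i}{y},\ldots,x)&=g_2(x,\ldots,\underset{i}{y},\ldots,x)
&&(1\leq i\leq m).
\end{align*}

\begin{theorem}[Ol\v s\'ak \cite{SD}]\label{olsak}
A variety is $SD(\wedge)$ if and only if it has $(3+m)$-terms for some
$m$.
\end{theorem}

These identities give no symmetry among the arguments of any of the three
terms. As noted in~\cite{SD}, the weakest general hypothesis known to give
WNU terms was congruence distributivity~\cite{MM}, and that paper closes
with the following problem.

\begin{question}[\cite{SD}]\label{question}
Does every $SD(\wedge)$ variety have a WNU term? Does every variety with
$(3+3)$-terms have one?
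\end{question}

Later work concerns another question of~\cite{SD}. A preprint of
Moorhead~\cite{Moorhead} gives a Maltsev condition for $SD(\wedge)$ based
on two-dimensional congruences, and argues that no strong Maltsev
condition characterizes the property. Our results are independent of that
preprint.

\subsection{The new terms}

We call $(n+m)$-terms \emph{symmetric} if both $g_1$ and $g_2$ are WNU
terms. The $n+m$ binary terms $f(x,\ldots,y,\ldots,x)$ then take only two
values, one on each block of arguments.

\begin{theorem}\label{main}
The following are equivalent for any variety $\var V$.
\begin{enumerate}
\item $\var V$ is congruence meet-semidistributive.
\item $\var V$ has symmetric $(3+m)$-terms for some $m$.
\item There is $m_0$ such that $\var V$ has symmetric $(n+m)$-terms for
all $n\geq3$ and all $m\geq m_0$.
\end{enumerate}
In particular, every $SD(\wedge)$ variety has a WNU term of every arity
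$n\geq3$.
\end{theorem}

This answers both parts of Question~\ref{question}, already with a
ternary term, and it removes local finiteness from the second sentence of
Theorem~\ref{finite}. The implication (3)$\Rightarrow$(2) is trivial and
(2)$\Rightarrow$(1) follows from Theorem~\ref{olsak}. So we only have to
prove (1)$\Rightarrow$(3).

Besides Theorems~\ref{olsak-term} and~\ref{olsak}, we use one more
published result.

\begin{theorem}[local loop lemma, Ol\v s\'ak \cite{Local}]\label{local}
Let $D$ be a strongly connected digraph, not necessarily finite, with
closed walks of all lengths greater than one. Let $t$ be an $n$-ary
idempotent operation compatible with $D$. Suppose that for every
$i\leq n$ there are vertices $\alpha_{i,1},\ldots,\alpha_{i,n}$ and an
edge $\alpha_{i,i}\to t(\alpha_{i,1},\ldots,\alpha_{i,n})$. Then $D$ has
a loop.
\end{theorem}

\subsection{Outline}

Section~\ref{large} is preparatory. It produces WNU terms of several large
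arities with a common binary minor. Section~\ref{three} is the core of the
paper: we use these terms to find a closed walk of odd length in a certain
graph, and turn the walk into a ternary WNU term. The other arities follow
by induction. In Section~\ref{symmetric} we symmetrize the $(3+m)$-terms.
Section~\ref{counter} shows that the theorem is sharp in two respects, and
Section~\ref{further} says what we have not proved.

\section{Terms of large arities}\label{large}

\subsection{Partitions}

Until the end of Section~\ref{symmetric}, $\var V$ is an $SD(\wedge)$
variety and ``term'' means an idempotent term of $\var V$. Let $\alg F$
be the algebra of binary terms modulo the identities of $\var V$, with all
terms as operations. We denote the two projections by $0$ and $1$, so
$a=a(0,1)$ for every $a\in F$. We write $a\rep n$ for $n$ consecutive
copies of $a$. A relation is \emph{symmetric} if it is invariant under all
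permutations of coordinates.

As in~\cite{SD}, let $R_n\leq\alg F^n$ be generated by the tuples with one
entry $1$ and all other entries $0$. We call the members of the relations
$R_n$ \emph{partitions}. Thus $(a_1,\ldots,a_n)$ is a partition if and
only if some $n$-ary term $t$ satisfies
\[
t(x,\ldots,\underset{i}{y},\ldots,x)=a_i(x,y)\qquad(1\leq i\leq n),
\]
and a constant tuple in $R_n$ is the same thing as the binary minor of an
$n$-ary WNU term. Permuting the entries of a partition or appending zeros
gives a partition. For every $a$, the pair $(a,\bar a)$ is a partition,
where $\bar a=a(1,0)$. Theorem~\ref{olsak} provides
\begin{equation}\label{ab}
\text{partitions $\tup a=(a_1,a_2,a_3)$ and $\tup b$ such that
$(\tup a,\tup b)$ is a partition.}
\end{equation}

The formula $ab=a(0,b)$ defines an associative product on $F$. The next
two lemmas are variants of the semiring expansions in \cite[Section
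2]{SD}.

\begin{lemma}\label{expand}
Let $(c_1,\ldots,c_r,\tup e)$ and $(d_1,\ldots,d_l)$ be partitions. If we
replace $c_1,\ldots,c_r$ by the $rl$ products $c_id_j$, or by the $rl$
products $d_jc_i$, we get a partition.
\end{lemma}
\begin{proof}
Let $t(y_1,\ldots,y_r,\tup z)$ and $g$ witness the two partitions. Use
\[
t\bigl(g(y_{11},\ldots,y_{1l}),\ldots,g(y_{r1},\ldots,y_{rl}),\tup z\bigr)
\]
in the first case, and
\[
g\bigl(t(y_{11},\ldots,y_{r1},\tup z),\ldots,t(y_{1l},\ldots,y_{rl},\tup z)\bigr)
\]
in the second.
\end{proof}

We call these operations \emph{right} and \emph{left expansion} by
$(d_1,\ldots,d_l)$.

\begin{lemma}\label{copies}
For every $M$ there is a tuple $\tup u\in F^s$, where $s\geq2$ is a power
of two, such that $\tup u\rep K$ is a partition for all $1\leq K\leq M$.
\end{lemma}
\begin{proof}
Let $\tup e$ list the products $a_ib_j$ of the entries in~\eqref{ab}. It
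is a right expansion of $\tup a$, hence a partition. The tuple
$(\tup e,\tup e)$ is a partition too: in $(\tup a,\tup b)$, expand
$\tup a$ on the right by $\tup b$, and $\tup b$ on the left by $\tup a$.

Suppose that $\tup u$ works for $M$, and let $\tup u'$ list the products
$u_ie_j$. In $\tup u\rep K$, expand each copy of $\tup u$ on the right by
$\tup e$ or by $(\tup e,\tup e)$. This gives any number of copies of
$\tup u'$ between $K$ and $2K$, so $\tup u'$ works for $2M$. Start with
$\tup u=(1)$ and $M=1$, iterate, and append zeros to adjust the length.
\end{proof}

\subsection{Halving}

We say that a tuple \emph{splits into} tuples of some kind if it lies in
the subuniverse generated by the tuples of that kind. Splittings can be
composed. By idempotence, we may split a part of a tuple and keep the
other entries fixed. A tuple that splits into partitions is a partition.
In the counts below, entries with different names are counted separately
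even if they happen to be equal in $\alg F$.

Projections do not satisfy the identities of $(3+m)$-terms, so
Theorem~\ref{olsak-term} applies to $\alg F$. Let $x\diamond y$ be the
common value of its three expressions. The six columns of these
expressions are the six non-constant triples over $\{x,y\}$. Hence
\begin{equation}\label{nae}
(a\diamond b)\rep3\text{ splits into the non-constant triples over }\{a,b\}.
\end{equation}

\begin{lemma}\label{halving}
For every $N$ there is a binary term $\odot$ with the following property.
If $a,b$ lie in a power of $\alg F$ and $n\leq N$, then
$(a\odot b)\rep n$ splits into tuples over $\{a,b\}$ in which the numbers
of $a$'s and of $b$'s differ from $n/2$ by at most $1$.
\end{lemma}
\begin{proof}
Put $p_0(x,y)=x$ and $p_{l+1}(x,y)=p_l(x,y)\diamond p_l(y,x)$. With
$A_l=p_l(a,b)$ and $B_l=p_l(b,a)$ we have $A_{l+1}=A_l\diamond B_l$ and
$B_{l+1}=B_l\diamond A_l$.

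Consider a tuple over $\{A_{l+1},B_{l+1}\}$ in which the two counts differ
by $\delta$. Match the entries into pairs $(A_{l+1},B_{l+1})$, leaving
$\delta$ entries of one kind. Each pair splits into $(A_l,B_l)$ and
$(B_l,A_l)$. Divide the unmatched entries into three classes whose sizes
$\delta_1,\delta_2,\delta_3$ differ by at most one, and apply~\eqref{nae}
to the three classes. The tuple splits into tuples over $\{A_l,B_l\}$ in
which the counts differ by some $|\delta-2\delta_i|$, and
\[
|\delta-2\delta_i|\leq 2+(\delta-2)/3 .
\]
Take $\odot=p_L$ with $3^L>N$. After $L$ steps the difference is less than
$3$, so it is at most $2$.
\end{proof}

Fix such $N$ and $\odot$. For a function $\chi$ from $\{0,1\}^d$ to a
power of $\alg F$, let $[\chi]$ be the value of the complete binary
$\odot$-tree with leaves $\chi(\sigma)$. The first letter of the word
$\sigma$ corresponds to the root. We will use three facts.
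\begin{itemize}
\item[(T1)] Adding letters on which $\chi$ does not depend, at the
beginning or at the end of the words, does not change $[\chi]$.
\item[(T2)] If $\chi_1,\ldots,\chi_r$ have the same domain, then
$([\chi_1],\ldots,[\chi_r])$ splits into the tuples
$(\chi_1(\sigma),\ldots,\chi_r(\sigma))$.
\item[(T3)] If $n\leq N$, then $[\chi]\rep n$ splits into tuples that
consist of $n_\sigma$ copies of $\chi(\sigma)$ for each $\sigma$, where
$|n_\sigma-n/2^d|\leq2$.
\end{itemize}
Fact (T1) is idempotence and (T2) is immediate. For (T3), apply
Lemma~\ref{halving} at each node, starting from the root. An error
$\varepsilon$ at a node becomes at most $\varepsilon/2+1$ at its children.

\subsection{A common binary minor}

\begin{proposition}\label{glued}
There are arbitrarily large $p$ for which $\var V$ has WNU terms
$w_p,w_{p+1},\ldots,w_{2p}$, of the indicated arities, with a common
binary minor $x*y$.
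\end{proposition}
\begin{proof}
Take $\tup u\in F^s$ from Lemma~\ref{copies} for $M=11$. Put
\[
h=2^{s-1}(4s^2+2),\qquad C=2h+8s+s2^s+2 .
\]
Choose any $d$ with $2^d\geq C$ and let $p=2^{s+d+2}$. Only now choose
$\odot$, for $N=2p$. We construct $q\in F$ such that $q\rep n$ is a
partition whenever $p\leq n\leq2p$.

Let $\tup v=(v_0,\ldots,v_{s-1})\in F^s$ be the value of the tree of depth
$d$ that has $\tup u$ at one leaf and the zero tuple at all other leaves.
Subscripts are read modulo $s$. A \emph{package} is a group of $s$ entries
that form a permutation of $\tup v$.

For $0\leq l<s$, let $E_l$ be the set of words in $\{0,1\}^{2s-1}$ whose
letters in positions $l+1,\ldots,l+s$ spell $10\cdots0$. These $s$ sets
are pairwise disjoint and each has $2^{s-1}$ elements. We define two
families of trees of depth $2s-1$.
\begin{itemize}
\item $X_i$ has the leaf $v_i$ on $E_l$ and $0$ elsewhere. By (T1), its
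value does not depend on $l$. We say that this tree \emph{represents $X_i$
at lag $l$}.
\item $W_r$ has the leaf $v_{r+l}$ on $E_l$ for every $l$, and $0$
elsewhere.
\end{itemize}
Put $\tup X=(X_0,\ldots,X_{s-1})$ and $\tup W=(W_0,\ldots,W_{s-1})$. As a
tree over $F^s$, $\tup W$ has a package at $s2^{s-1}$ of its leaves and
the zero tuple at the others. Its subtree below the prefix consisting of
$s-1$ zeros is a permutation of $\tup X$.

\begin{claim}\label{complete}
The tuple $(W_r,\tup X\rep s)$ splits into tuples that consist of at most
two packages, and zeros.
\end{claim}
Number the copies of $\tup X$ by $l=0,\ldots,s-1$. In copy $l$, represent
every $X_i$ with $i\neq r+l$ at lag $l$. The entries left over, one
$X_{r+l}$ from each copy, form a permutation of $\tup X$; represent them
at lag $0$. Now apply (T2). At a word in $E_l$, the leaf of $W_r$
completes copy $l$ to a package. The leftover entries give one more
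package if $l=0$. All other leaves are zero. This proves the claim.

Let $q$ be the value of the tree of depth $\log_2s$ with leaves
$W_0,\ldots,W_{s-1}$, and fix $n$ with $p\leq n\leq2p$.

\begin{claim}\label{count}
The tuple $q\rep n$ splits into tuples that consist of $k$ packages and
zeros, where $|k-2^{-s}n|\leq C$.
\end{claim}
By (T3), $q\rep n$ splits into tuples in which each $W_r$ occurs $n/s$
times, up to an error of $2$. Such a tuple consists of $n'$ copies of
$\tup W$, where $|n'-n/s|\leq2$, and at most $4s$ surplus entries $W_r$.
Note that $n'\geq h$.

Take $h$ copies of $\tup W$ and apply (T3) to their first $s-1$ levels. In
each resulting tuple, at least $h/2^{s-1}-2=4s^2$ of them have become
permutations of $\tup X$. This is enough to treat every surplus entry by
Claim~\ref{complete}. Split the unused ones of the $h$ copies by (T2);
each gives at most one package. So far we have between $0$ and $h+8s$
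packages.

Apply (T3) to the remaining $n'-h$ copies of $\tup W$. They give
$(n'-h)s2^{-s}$ packages, up to an error of $s2^s$. The number
$(n'-h)s2^{-s}$ differs from $2^{-s}n$ by at most $h+2$. Adding the errors
proves the claim.

Finally, by (T3), $k$ copies of $\tup v$ split into tuples that consist of
$K$ copies of $\tup u$ and zeros, where $|K-k/2^d|\leq2$. Since
$4\leq n/2^{s+d}\leq8$ and $C\leq2^d$, we get $1\leq K\leq11$. These
tuples are partitions, so $q\rep n$ is a partition. We put
$x*y=q(x,y)$.
\end{proof}

\section{Getting to arity three}\label{three}

For a symmetric $R\leq\alg F^k$ and $c\in F$, the \emph{link} $R[c]$ is
the undirected graph on $F$ in which $a$ and $b$ are adjacent if
$(c\rep{(k-2)},a,b)\in R$. Loops are allowed. We are looking for an
element $c$ that has a loop in its own link $R_k[c]$. We first find one
that lies on a closed walk of odd length.

\subsection{An odd walk}

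\begin{lemma}\label{odd}
For every $k\geq3$ there is $c\in F$ that lies on a closed walk of odd
length in $R_k[c]$.
\end{lemma}
\begin{proof}
Take $p\geq k$ and $*$ from Proposition~\ref{glued}. Put $t=k-2$,
$q=0*1$ and $c=q*0$. For $r\in\{p,p+1\}$ and $0\leq l\leq r$ let
\[
a_{r,l}=w_r(1\rep l,0\rep{(r-l)}),\qquad
b_{r,l}=w_r(0\rep l,1\rep{(r-l)}).
\]
For both values of $r$ we have $a_{r,0}=0$, $a_{r,1}=q$ and
$a_{r,r-1}=1*0$. So we have two sequences leading from $0$ to $1*0$, one
with $p-1$ steps and one with $p$ steps. Applying $w_r$ to unit tuples
shows that
\begin{equation}\label{tokens}
(q\rep j,a_{r,l},b_{r,l+j})\quad\text{and}\quad(q\rep j,a_{r,r-j})
\quad\text{are partitions if $l+j\leq r$.}
\end{equation}

A \emph{state} is an expression
\[
w_{p+1}(a_{r,l_0},a_{p,l_1},\ldots,a_{p,l_p}),\qquad
0\leq l_0\leq r-1,\quad 0\leq l_1,\ldots,l_p\leq p-t .
\]
We call its arguments \emph{branches} and number them $0,\ldots,p$. A
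\emph{move} passes from a state to a state by lowering one $l_i$ by one
and raising another $l_{i'}$ by one, with $r$ unchanged.

\begin{claim}
Two states that differ by a move have a common neighbour in $R_k[c]$.
\end{claim}
We may write $c$ as $w_{p+1}$ applied to $p$ copies of $q$ and one zero,
with the zero in any branch. Among the $t$ copies of $c$ in the definition
of the link, let $t-1$ have their zero in branch $0$. Let the last copy
have its zero in branch $i$ for the first state, and in branch $i'$ for
the second state.

Put $j_0=1$ and $j_1=\cdots=j_p=t$. In branch $h$, exactly $j_h$ copies of
$c$ have the argument $q$, except that there is one fewer in the branch
where the last copy has its zero. Hence the sum of this number and $l_h$
is the same for both states; call it $e_h$. We have $e_0\leq r$ and
$e_h\leq p$ for $h\geq1$. By~\eqref{tokens}, applied in each branch, the
element $w_{p+1}(b_{r,e_0},b_{p,e_1},\ldots,b_{p,e_p})$ is adjacent to
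both states. This proves the claim.

Describe a state by the pair $(\alpha,\Sigma)$, where $\alpha$ is the
element in branch $0$ and $\Sigma=l_1+\cdots+l_p$. States with the same
description are connected by moves. The element $c$ is a state with
description $(0,p)$.

Suppose that $p-1\leq\Sigma<p(p-t)$. With $r=p$, we can get from
$(0,\Sigma)$ to $(1*0,\Sigma-p+1)$ in $p-1$ moves. Then we rewrite $1*0$
as $a_{p+1,p}$ and get to $(0,\Sigma+1)$ in $p$ moves. Repeating this, we
reach $(0,p(p-t))$. From there we reach the state
\[
c'=w_{p+1}(a_{p,p-1},\,a_{p,p-t},\,a_{p,p-t-1},\ldots,a_{p,p-t-1}).
\]
So $R_k[c]$ contains a walk of even length from $c$ to $c'$.

It remains to see that $c'$ is adjacent to $c$, that is,
$(c\rep{(t+1)},c')\in R_k$. Give $t$ copies of $c$ their zero in branch
$0$, and the last copy its zero in branch $1$. Then $q$ occurs once in
branch $0$, $t$ times in branch $1$, and $t+1$ times in each of the other
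branches. The second partition in~\eqref{tokens} applies in every branch.
\end{proof}

\subsection{From walks to loops}

A strongly connected digraph is \emph{aperiodic} if the lengths of its
closed walks have greatest common divisor one. Any two of its vertices are
then joined by walks of all sufficiently large lengths. We need
Theorem~\ref{local} without the assumption on short closed walks. The
reduction uses relational powers, as does the treatment of undirected
graphs in~\cite{Local}.

\begin{lemma}\label{loop}
Let $\alg B$ be a subalgebra of a power of $\alg F$, and let
$D\leq\alg B^2$ be a strongly connected aperiodic digraph on $B$. Let $w$
be a WNU term with binary minor $\circ$. If $D$ has an edge
$\alpha\to\alpha\circ\beta$ or $\alpha\to\beta\circ\alpha$ for some
$\alpha,\beta\in B$, then $D$ has a loop.
\end{lemma}
\begin{proof}
Let $t_1=w$, and let $t_{l+1}=w(t_l,\ldots,t_l)$ with disjoint sets of
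variables. We claim that for each argument position of $t_l$ there is a
walk of length $l$ from $\alpha$ to a value of $t_l$ that has $\alpha$ in
this position. For $l=1$ this is the hypothesis, by the WNU identities.

For the inductive step, consider position $i$ in the $j$-th copy of $t_l$.
Start with an edge $\alpha\to w(\beta_1,\ldots,\beta_n)$ where
$\beta_j=\alpha$. From $\beta_j$ take the walk of length $l$ provided for
position $i$. From each of the other arguments take any walk of length
$l$; its end is a value of $t_l$ by idempotence. Applying $w$ to these
walks proves the claim.

The digraph $D$ has closed walks of all large lengths. Suppose that it has
closed walks of all lengths greater than $l$. The relational power $D^l$
is strongly connected, is compatible with $t_l$, and has closed walks of
all lengths greater than one. By the claim and Theorem~\ref{local}, it has
a loop. So $D$ has a closed walk of length $l$, and we can descend to
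$l=1$.
\end{proof}

Now let $R\leq\alg F^k$ be symmetric, $k\geq3$, and let
$c=v_0,v_1,\ldots,v_L=c$ be a closed walk of odd length in $R[c]$. We
associate three objects with the walk.
\begin{itemize}
\item $S\leq R$ is generated by all permutations of the tuples
$(c\rep{(k-2)},v_i,v_{i+1})$. It is symmetric.
\item $\alg B\leq\alg F^{k-1}$ is the projection of $S$ to $k-1$
coordinates.
\item $D_S\leq\alg B^2$ has an edge
$(a_1,\ldots,a_{k-1})\to(a_2,\ldots,a_k)$ for every
$(a_1,\ldots,a_k)\in S$.
\end{itemize}
A loop in $D_S$ is a constant tuple in $S$. Digraphs of this kind are
familiar from the finite theory, see~\cite{Cyclic}.

\begin{lemma}\label{aperiodic}
The digraph $D_S$ is strongly connected and aperiodic.
\end{lemma}
\begin{proof}
We regard the generators of $S$ as edges. The cyclic shifts of a generator
form a closed walk. If two generators differ in one coordinate, shift both
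so that this coordinate comes last; the shifted tuples have the same
initial vertex. So the two generators lie in the same strong component.

In any generator we may replace $v_{i+1}$ by $v_{i-1}$, then $v_i$ by
$v_{i-2}$, and so on, until we reach a cyclic shift of
$\tau=(c\rep{(k-1)},v_1)$. Therefore all the generators lie in one strong
component.

Let $d$ be the period of this component. Label its vertices by
$\mathbb Z_d$ so that the label increases by one along each edge, and give
each generator the label of its initial vertex. A cyclic shift by one
place to the left increases the label by one. By the first paragraph, a
change of one coordinate preserves the label. Since $L$ is odd, such
changes lead from $\tau$ through
\[
(c\rep{(k-2)},v_2,v_1),\ (c\rep{(k-2)},v_2,v_3),\ \ldots,\
(c\rep{(k-2)},v_{L-1},v_L)
\]
to $(c\rep{(k-2)},v_1,c)$, which is the shift of $\tau$. Thus $d=1$.

Every element of $B$ is a value of a term at vertices of this component.
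Join the vertex $c\rep{(k-1)}$ to these vertices by walks of a common
length and apply the term. Do the same in the opposite direction. By
idempotence, the element belongs to the component.
\end{proof}

\subsection{The ternary term}

For $k=3$ we do not apply Lemma~\ref{loop} to $D_S$ itself. We apply it
repeatedly to larger digraphs, and each loop gives us a shorter walk,
around a new element.

\begin{proposition}\label{ternary}
Let $R\leq\alg F^3$ be symmetric. If some $c$ lies on a closed walk of odd
length in $R[c]$, then $R$ contains a constant tuple.
\end{proposition}
\begin{proof}
Fix a WNU term $w$ of arity at least three from Proposition~\ref{glued},
and denote its binary minor by $\circ$. Call an odd number $\lambda\geq1$
\emph{good} if, for some $b\in F$, the link $R[b]$ contains a walk of
length $\lambda$ from $b$ to a vertex with a loop.

\begin{claim}\label{shorten}
Let $c=v_0,\ldots,v_L=c$ be a closed walk of odd length in $R[c]$, and put
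$u=v_1$. Let $\{e,r\}$ and $\{e,r'\}$ be edges of this walk, and let
$\lambda$ be odd. If $R[c]$ contains walks of length $\lambda$ from $r$ to
$r$ and from $r'$ to $u$, then $\lambda$ is good.
\end{claim}
Let $S$, $\alg B$ and $D_S$ be associated with the closed walk. Define
\[
H=\{(b,a,a'):R[b]\text{ contains a walk of length $\lambda$ from $a$ to $a'$}\}.
\]
This is a subuniverse of $\alg F^3$, and $S\subseteq R\subseteq H$ because
$\lambda$ is odd. Define a digraph $D\leq\alg B^2$ by
\[
(a,b)\to(a',b')\quad\Longleftrightarrow\quad
(a,b,a')\in S\text{ and }(b,a',b')\in H .
\]
It contains the relational square of $D_S$, so it is strongly connected
and aperiodic by Lemma~\ref{aperiodic}. A loop at $(a,b)$ says that, in
$R[b]$, the vertex $a$ has a loop and is joined to $b$ by a walk of length
$\lambda$. It therefore suffices to find an edge of $D$ as required in
Lemma~\ref{loop}. Put
\[
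g=w(r,r,u,\ldots,u),\qquad g'=w(r,r,r',\ldots,r'),
\]
\[
z=c\circ e,\qquad z'=c\circ g,\qquad z''=u\circ g' .
\]
Starting from the generators of $S$, we get the following members of $S$,
in this order:
\begin{align*}
(z,z,g)&=w\bigl((e,c,r),(c,e,r),(c,c,u),\ldots,(c,c,u)\bigr),\\
(c,e,g')&=w\bigl((c,e,r),(c,e,r),(c,e,r'),\ldots,(c,e,r')\bigr),\\
(c,z,z'')&=(c,c,u)\circ(c,e,g'),\\
(z,z',z''\circ z)&=(z,c,z'')\circ(z,g,z).
\end{align*}
The assumption says that $(c,r,r)$ and $(c,r',u)$ lie in $H$. Together
with $S\subseteq H$, this gives the following members of $H$:
\begin{align*}
(c,g',g)&=w\bigl((c,r,r),(c,r,r),(c,r',u),\ldots,(c,r',u)\bigr),\\
(c,z'',z')&=(c,u,c)\circ(c,g',g),\\
(z',z''\circ z,z\circ z')&=w\bigl((g,z,z),(c,z'',z'),(c,z'',z),\ldots,(c,z'',z)\bigr).
\end{align*}
The pairs $\alpha=(z,z')$ and $\beta=(z'',z)$ lie in $B$. The last lines
of the two lists say that $\alpha\to\beta\circ\alpha$ is an edge of $D$.
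This proves the claim.

Apply the claim to the given closed walk with $e=v_1$, $r=r'=c$ and
$\lambda=L$. It shows that a good number exists. Suppose that $\ell\geq3$
is good, so that some link $R[b]$ contains a walk
$b=v_0,\ldots,v_\ell=a$ and a loop at $a$. Follow this walk, take the
loop, and return the same way. We get a closed walk of length $2\ell+1$
through $b$ in $R[b]$. The claim applies to it with $e=r=a$,
$r'=v_{\ell-1}$ and $\lambda=\ell-2$. Hence $\ell-2$ is good.

We conclude that $1$ is good. This means that $(b,b,a),(b,a,a)\in R$ for
some $a,b$. By symmetry and~\eqref{nae}, $R$ contains
$(a\diamond b)\rep3$.
\end{proof}

\subsection{The remaining arities}

\begin{theorem}\label{all}
The variety $\var V$ has a WNU term of every arity $k\geq3$.
\end{theorem}
\begin{proof}
For $k=3$, combine Lemma~\ref{odd} with Proposition~\ref{ternary}. Let
$k\geq4$, and let $w$ be a $(k-1)$-ary WNU term with binary minor $\circ$.
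Take a closed walk in $R_k[c]$ from Lemma~\ref{odd}, with the associated
$S$, $\alg B$ and $D_S$.

Put $z_0=v_1$, $z_1=c$ and $z_{l+1}=z_l\circ z_{l-1}$. Then
\begin{equation}\label{zl}
(z_l\rep{(k-1)},z_{l-1})\in S\qquad\text{for all }l\geq1 .
\end{equation}
For $l=1$ this is a generator. To pass from $l$ to $l+1$, apply $w$ to the
$k-1$ permutations of this tuple that end with $z_l$.

Write $z=z_3$. We show that $(z_1,z\rep{(k-2)})\in B$. By~\eqref{zl}, the
symmetric relation $B$ contains
\[
z_1\rep{(k-1)},\qquad(z_1\rep{(k-2)},z_0),\qquad(z_1,z_2\rep{(k-2)}).
\]
Apply $w$ to two copies of the first tuple and to the $k-3$ permutations
of the second tuple that begin with $z_1,z_1$. We get
$(z_1,z_1,z_2\rep{(k-3)})\in B$. Now apply $w$ to the third tuple and to
the $k-2$ permutations of the new tuple that begin with $z_1$. The result
is $(z_1,z\rep{(k-2)})$.

Consequently $(z_1,z\rep{(k-2)},e)\in S$ for some $e$. Using~\eqref{zl}
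once more,
\[
(z\rep{(k-1)},z\circ e)=(z_2,z\rep{(k-2)},z)\circ(z_1,z\rep{(k-2)},e)\in S .
\]
This is an edge $\alpha\to\alpha\circ\beta$ of $D_S$, where
$\alpha=z\rep{(k-1)}$ and $\beta=(z\rep{(k-2)},e)\in B$. By
Lemmas~\ref{loop} and~\ref{aperiodic}, $D_S$ has a loop. So $R_k$ contains
a constant tuple.
\end{proof}

Symmetric relations on finite algebras play a central role in~\cite{MM}.
Theorem~\ref{all} has the following consequence for arbitrary algebras.

\begin{corollary}\label{collapse}
Let $R$ be a symmetric relation that is compatible with the idempotent
terms of an algebra in $\var V$. If some tuple of $R$ has two equal
entries, then $R$ contains a constant tuple.
\end{corollary}
\begin{proof}
Suppose that $(a\rep j,b,\tup e)\in R$ with $j\geq2$. Apply a $(j+1)$-ary
WNU term, with binary minor $\circ$, to the $j+1$ tuples obtained by
moving $b$ within the first $j+1$ places. We get
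$((a\circ b)\rep{(j+1)},\tup e)\in R$. Repeat until the tuple is constant.
\end{proof}

The corollary applies to $\alg F$, which is a subreduct of the
two-generated free algebra of $\var V$ closed under the idempotent terms.

\section{Symmetrizing $(3+m)$-terms}\label{symmetric}

To use Corollary~\ref{collapse}, we need a repeated entry in each of the
two blocks of~\eqref{ab}.

\begin{lemma}\label{repeated}
There are partitions $(z,z,z')$ and $\tau$ such that $(z,z,z',\tau)$ is a
partition and $\tau$ has two equal entries.
\end{lemma}
\begin{proof}
Take $p\geq3$, $w=w_p$ and $*$ from Proposition~\ref{glued}, and put
$q=0*1$. Let $\tup a$ and $\tup b=(b_1,\ldots,b_m)$ be as in~\eqref{ab}.
Put $A=0*a_1$, $A'=0*a_2$ and $z=A*A'$. Then
\begin{align*}
(z,z)&=w\bigl((A,A'),(A',A),(A,A),\ldots,(A,A)\bigr),\\
(A,A')&=w\bigl((a_1,a_2),(0,0),\ldots,(0,0)\bigr),\\
(A',A)&=w\bigl((a_2,0),(0,a_1),(0,0),\ldots,(0,0)\bigr),\\
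(A,A)&=w\bigl((a_1,0),(0,a_1),(0,0),\ldots,(0,0)\bigr).
\end{align*}
So $(z,z)$ is a value of the term $w(w,\ldots,w)$ at $p^2$ pairs. One of
them is $(a_1,a_2)$, and each of the others has the form $(e,0)$ or
$(0,e)$. Extend the first pair to $(\tup a,\tup b)$, and the others to
$(e,0,\bar e,0\rep m)$ or $(0,e,\bar e,0\rep m)$. All the extended tuples
are partitions, and so are their initial triples. Applying the same term,
we get $z'$ such that
\begin{equation}\label{extended}
(z,z,z')\quad\text{and}\quad(z,z,z',q^2b_1,\ldots,q^2b_m)
\quad\text{are partitions.}
\end{equation}

We know that $q\rep K$ is a partition for $p\leq K\leq2p$. By right
expansions and induction on $j$, the tuple $(q^j)\rep K$ is a partition
for $p^j\leq K\leq(2p)^j$. Choose $j$ with $2^j\geq p^2$, and let $\tau$
consist of $p^{j+2}$ copies of each of the elements $q^2b_iq^j$.

We obtain $(z,z,z',\tau)$ from~\eqref{extended} by expanding the last $m$
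entries on the right by $p^{j+2}$ copies of $q^j$. We obtain $\tau$ alone
from $p^2$ copies of $q^2$, by expanding on the right first by $\tup b$
and then by $p^j$ copies of $q^j$. Hence both tuples are partitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1). Take $z,z',\tau$ from Lemma~\ref{repeated} and let $m_0$ be
the length of $\tau$. Let $n\geq3$ and $m\geq m_0$. The relation
\[
\{\tup y\in R_m:(z,z,z',\tup y)\in R_{3+m}\}
\]
is a symmetric subuniverse of $\alg F^m$, and it contains $\tau$ followed
by zeros. By Corollary~\ref{collapse}, it contains a constant tuple
$v\rep m$. The relation
\[
\{\tup x\in R_n:(\tup x,v\rep m)\in R_{n+m}\}
\]
is also a symmetric subuniverse, and it contains $(z,z,z')$ followed by
zeros. So it contains a constant tuple $u\rep n$. The terms that witness
the partitions $(u\rep n,v\rep m)$, $u\rep n$ and $v\rep m$ are symmetric
$(n+m)$-terms. This proves (3).
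\end{proof}

\section{Counterexamples to stronger statements}\label{counter}

The bound $n\geq3$ in Theorem~\ref{main} cannot be lowered. The
two-element majority algebra generates a congruence distributive variety,
and its only binary term operations are projections. So it has no binary
WNU term. By \cite[Section 4]{SD}, even $(2+m)$-terms without any symmetry
can fail for all $m$ in a congruence distributive variety.

The term $f$ cannot be dropped from the characterization. In vector spaces
over $\mathbb Q$, the arithmetic means are WNU terms of all arities, but
this variety is not $SD(\wedge)$.

\section{Further work}\label{further}

Two natural strengthenings of Theorem~\ref{main} are not proved here. Our
number $m_0$ depends on the variety. Also, the ternary and the $4$-ary WNU
terms come from separate applications of the loop lemma, and we do not
show that their binary minors can be made equal. So the following
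questions, which go back to~\cite{SD}, are not settled by our arguments.

\begin{question}
Does every $SD(\wedge)$ variety have $(3+3)$-terms? Does it have a ternary
and a $4$-ary WNU term with the same binary minor?
\end{question}

A positive answer to either one would characterize $SD(\wedge)$ by a
strong Maltsev condition, contrary to the main claim of~\cite{Moorhead}. A
weaker question leaves room for a parameter.

\begin{question}
Does every $SD(\wedge)$ variety have, for some $m>3$, a ternary and an
$m$-ary WNU term with the same binary minor?
\end{question}

\end{document}
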